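# Bi-Lipschitz Euclidean Balls in Alexandrov Spaces of Infinite Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an infinite-dimensional Alexandrov space with curvature bounded below contains $(1+\varepsilon)$-bi-Lipschitz copies of Euclidean balls of every dimension, for every $\varepsilon>0$. This answers a question recorded by Kapovitch, Lebedeva and Petrunin; only bi-Hölder copies were known. The same conclusion holds under an upper curvature bound. Both results follow from a theorem whose constants depend neither on the ambient dimension nor on volume: under either curvature bound, the central part of an approximate Euclidean ball is uniformly close to an almost isometrically embedded ball. We also show that regular distance maps have Lipschitz right inverses and lift Lipschitz homotopies locally.

**Keywords:** Alexandrov spaces, CAT($\kappa$) spaces, infinite dimension, bi-Lipschitz embeddings, distance maps, gradient flows

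## 1. Introduction

### 1.1. Motivation and object

Much of the local theory of Alexandrov spaces rests on using distance functions as coordinates. In this way Burago, Gromov and Perelman [4] showed that a finite-dimensional space with curvature bounded below contains open sets almost isometric to Euclidean balls. Kleiner [7] found almost isometric Euclidean balls of top dimension in finite-dimensional spaces with curvature bounded above. Both results concern the largest possible number of coordinates. In [4], for instance, a strainer map is injective because two points of one fiber would produce an additional strainer.

This argument is lost in infinite dimension, where a finite system of coordinates has large fibers. To obtain a Euclidean ball, one has to select a point from each fiber. The usual setting for such a selection is the following.

**Definition 1.1 (Regular distance map).** Let $X$ have curvature at least $\kappa$, and let $\gamma\in(0,\pi/2)$. Points $a_0,\dots,a_m$ are *$\gamma$-regular* at $p$ if the comparison angles $\tilde\angle_\kappa(p;a_i,a_j)$ are defined and exceed $\pi/2+\gamma$ for all $i\ne j$. We then call $f=(|a_1\,\cdot|,\dots,|a_m\,\cdot|)$ a *regular distance map* at $p$.

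The right-inverse theorem ([1, Section 13.2], [5, Lecture 6]) states that such a map has a right inverse near $f(p)$. The inverse constructed there is Hölder continuous with exponent $1/2$. Consequently, an infinite-dimensional Alexandrov space contains bi-Hölder copies of Euclidean balls of all dimensions. Kapovitch, Lebedeva and Petrunin [5] state the following question as open.

**Question 1.2.** Does every infinite-dimensional Alexandrov space with curvature bounded below contain a bi-Lipschitz copy of a Euclidean ball of each dimension?

In finite dimension much more is known. In her recent proof of bi-Lipschitz stability, Lebedeva [8, Theorem 2] constructs bi-Lipschitz product charts for regular systems of concave functions. Her constants depend on the dimension and on a lower volume bound, and her induction descends from the dimension of the space. Without a volume bound, Xu [14] and Xu and Yao [15] obtain continuous lifts of homotopies for almost submetries of finite-dimensional spaces. These results do not address Question 1.2.

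The object of this paper is to answer Question 1.2 affirmatively, with distortion arbitrarily close to one and for both signs of the curvature bound.

### 1.2. Main results

All ambient spaces are complete and geodesic. We assume neither local compactness nor separability. We write $\mathbb B^m(r)$ for the closed ball of radius $r$ about $0\in\mathbb R^m$. The notion of dimension is recalled in Section 2.2.

**Theorem 1.3.** *Let $X$ have curvature bounded below, or curvature locally bounded above, and let $m\le\dim X\le\infty$ be a positive integer. Then for every $\varepsilon>0$ there are $\lambda>0$ and a $(1+\varepsilon)$-bi-Lipschitz embedding $\mathbb B^m(\lambda)\to X$. If the curvature is bounded below, every non-empty open set contains the image of such an embedding.*

Theorem 1.3 follows from a uniform statement, in which information at one scale gives control at all smaller scales. A map $\iota$, not necessarily continuous, is called *$\delta$-isometric* if it changes every distance by at most $\delta$.

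**Theorem 1.4.** *For every $m\ge1$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $X$ be $\mathrm{CBB}(-\delta)$ or $\mathrm{CAT}(\delta)$, and let $\iota:\mathbb B^m(1/\delta)\to X$ be $\delta$-isometric. Then there is a $(1+\varepsilon)$-bi-Lipschitz embedding $\sigma:\mathbb B^m(1)\to X$ such that*
$$|\sigma(\tau)\iota(\tau)|\le\varepsilon\qquad\text{for all }\tau\in\mathbb B^m(1).$$
*Moreover, $\sigma$ has a $\sqrt m$-Lipschitz left inverse $X\to\mathbb R^m$. In particular, its image is a Lipschitz retract of $X$.*

Since $\delta$ depends only on $m$ and $\varepsilon$, the theorem applies to collapsing sequences, including those of unbounded dimension, and to asymptotic cones.

**Corollary 1.5.** *Let the pointed spaces $X_n$ be all $\mathrm{CBB}(\kappa)$ or all $\mathrm{CAT}(\kappa)$, and suppose that an ultralimit has dimension at least $m$. For every $\varepsilon>0$ there is $\lambda>0$ such that $X_n$ contains a $(1+\varepsilon)$-bi-Lipschitz copy of $\mathbb B^m(\lambda)$ for almost all $n$ with respect to the ultrafilter.*

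*In particular, if a $\mathrm{CAT}(0)$ space has an asymptotic cone of dimension at least $m$, then it contains $(1+\varepsilon)$-bi-Lipschitz copies of Euclidean $m$-balls of every radius.*

Our last result replaces the exponent $1/2$ in the right-inverse theorem by $1$, with no change in the hypotheses.

**Theorem 1.6.** *Let $X$ be $\mathrm{CBB}(\kappa)$, let $a_0,\dots,a_m$ be $\gamma$-regular at $p$, and let $f$ be the associated distance map. There are $r>0$ and a map $\Psi:B(p,r)\times B(f(p),r)\to X$ such that*
$$f(\Psi(x,\tau))=\tau,\qquad \Psi(x,f(x))=x$$
*wherever these expressions are defined, and*
$$|\Psi(x,\tau)\,\Psi(\tilde x,\tilde\tau)|\le\frac{112}{\sin^2\gamma}\big(|x\tilde x|+|\tau-\tilde\tau|\big).$$

**Remark 1.7.** The map $\Psi(p,\cdot)$ is a Lipschitz right inverse of a Lipschitz map, hence a bi-Lipschitz embedding. The dependence on $x$ gives lifting of homotopies. If $h:S\to B(p,r)$ and $H:S\times[0,1]\to B(f(p),r)$ are Lipschitz and $H(\cdot,0)=f\circ h$, then $\Psi(h(\cdot),H(\cdot,t))$ is a Lipschitz lift of $H$ starting at $h$.

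### 1.3. Main ideas and tools

Given semiconcave functions $g_0,\dots,g_m$ and vectors $e_0,\dots,e_m\in\mathbb R^m$, consider
$$W(x,\theta)=\min_i\big(g_i(x)-\langle e_i,\theta\rangle\big).$$
The proof of the right-inverse theorem in [1, 5] runs the gradient flow of a function of this form with $\theta$ fixed. For two parameters $\theta,\tilde\theta$, the squared distance between the flow lines may grow at a rate proportional to $|\theta-\tilde\theta|$. This is the source of the exponent $1/2$.

We let the parameter move. While the point $z$ follows the gradient of $g_k$, the parameter moves with velocity $\mu e_k$, where $\mu>0$ is a constant. For concave $g_i$, the troublesome term then becomes an exact derivative, and the indefinite expression
$$|z\tilde z|^2-\mu^{-1}|\theta-\tilde\theta|^2$$
does not increase along a pair of trajectories. This gives a Lipschitz estimate if $z$ is prescribed at the *initial* time and $\theta$ at the *final* time. We solve this boundary value problem approximately by Brouwer's theorem. The same monotonicity makes the approximate endpoints converge, so no compactness is needed.

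It remains to show that the endpoint lies in the desired fiber, that is, that all terms in the minimum agree there. For regular distance maps this follows from the obtuse angles. Under an upper curvature bound that argument is unavailable, and we use an energy estimate that works for both signs.

Several ingredients have precedents. Concatenations of gradient flows of distance functions appear in the gradient push of Kapovitch, Petrunin and Tuschmann [6], and time-dependent gradient flows are used by Lytchak and Petrunin [10]. The indefinite expression plays the role of the invariant cone in Hadamard's graph transform. Monotonicity of a similar kind is used for forward–backward systems by Peng and Wu [11].

### 1.4. Organization of the paper

Section 2 collects facts about comparison geometry and gradient curves. Section 3 constructs the coupled trajectories and proves the basic estimates. Theorem 1.6 is proved in Section 4. Section 5, which is independent of Section 4, contains the proofs of Theorems 1.3 and 1.4 and Corollary 1.5.

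## 2. Preliminaries and notations

### 2.1. Spaces and maps

We denote distances by $|xy|$, open balls by $B(p,r)$, and the function $|a\,\cdot|$ by $d_a$. An embedding is *$\Lambda$-bi-Lipschitz* if it and its inverse are $\Lambda$-Lipschitz. A function $g$ is *$L$-concave* on an open set if $g(\xi(s))-Ls^2/2$ is concave for every unit-speed geodesic $\xi$ in that set.

A $\mathrm{CBB}(\kappa)$, respectively $\mathrm{CAT}(\kappa)$, space is a complete geodesic space satisfying the triangle comparison for curvature $\ge\kappa$, respectively $\le\kappa$. Curvature is *locally bounded above* if each point is the center of a closed ball that is $\mathrm{CAT}(\kappa)$ for some $\kappa$. We use the following standard facts [1, 3].

- In a $\mathrm{CBB}(\kappa)$ space, $\tilde\angle_\kappa(x;a,\xi(\rho))$ is non-increasing in $\rho$ for every geodesic $\xi$ starting at $x$.
- In a $\mathrm{CBB}(-\delta)$ space, $d_a$ is $(1/t+\sqrt\delta)$-concave on $\{d_a>t\}$. In a $\mathrm{CAT}(\delta)$ space, $d_a$ is convex on $B(a,\pi/(2\sqrt\delta))$.
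- Along a unit-speed geodesic $\xi$, the function $|x\xi(s)|^2-s^2$ is concave in a $\mathrm{CBB}(0)$ space and convex in a $\mathrm{CAT}(0)$ space.
- Curvature bounds pass to ultralimits. In particular, if $\delta_n\to0$, an ultralimit of $\mathrm{CBB}(-\delta_n)$ spaces is $\mathrm{CBB}(0)$, and an ultralimit of $\mathrm{CAT}(\delta_n)$ spaces is $\mathrm{CAT}(0)$.

**Lemma 2.1.** *Let $Y$ be $\mathrm{CBB}(0)$ or $\mathrm{CAT}(0)$, let $x\in Y$, and let $\xi:\mathbb R\to Y$ be an isometric embedding. Then $q(s)=|x\xi(s)|^2-s^2$ is convex. In the $\mathrm{CBB}(0)$ case it is affine.*

*Proof.* Only the $\mathrm{CBB}(0)$ case needs an argument. Here $q$ is concave, and
$$q(s)+q(-s)\ge\tfrac12\big(|x\xi(s)|+|x\xi(-s)|\big)^2-2s^2\ge0.$$
A concave function on $\mathbb R$ that is bounded below is constant. Hence $q(s)=\mathrm{const}-q(-s)$ is also convex. ∎

### 2.2. Tangent cones and dimension

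The tangent cone $T_pX$ is the completion of the space of velocities of constant-speed geodesics starting at $p$. The distance between the velocities of $\xi$ and $\xi'$ is $\lim_{\lambda\searrow0}|\xi(\lambda)\xi'(\lambda)|/\lambda$.

We write $\dim X$ for the *linear dimension*: the supremum of those $m$ for which some $T_pX$ contains an isometric copy of $\mathbb R^m$. Under a lower curvature bound it equals the Hausdorff dimension ([1, Chapter 15], [5, Lecture 6]). Under an upper bound it equals Kleiner's geometric dimension [7].

We need the following fact for the last sentence of Theorem 1.3 only.

**Proposition 2.2** ([13], [1, Chapter 15]). *If $X$ is $\mathrm{CBB}(\kappa)$ and $\dim X\ge m$, then the points $p$ for which $T_pX$ contains an isometric copy of $\mathbb R^m$ are dense.*

We denote by $\lambda^{-1}X$ the space $X$ with all distances divided by $\lambda$.

**Lemma 2.3.** *Suppose that $T_pX$ contains an isometric copy of $\mathbb R^m$, and let $\delta>0$. For all sufficiently small $\lambda>0$ there is a $\delta$-isometric map $\mathbb B^m(1/\delta)\to\lambda^{-1}X$ with finite image. As $\lambda\to0$, these images converge to $p$ in $X$.*

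*Proof.* Take a finite $\delta/8$-net $\{w_j\}$ in the ball. Choose geodesics $\xi_j$ from $p$ whose velocities are within $\delta/8$ of the images of $w_j$ in $T_pX$. Send each point of the ball to $\xi_j(\lambda)$, where $w_j$ is a nearest point of the net. In $\lambda^{-1}X$, distances change by at most $\delta/2+o(1)$ as $\lambda\to0$. ∎

### 2.3. Gradient curves

We use gradient curves only through one inequality.

**Definition 2.4 (Admissible function).** Let $U=B(p,R)$, let $L\ge0$, and let $g:U\to\mathbb R$ be $1$-Lipschitz. A *$g$-curve* is a $1$-Lipschitz curve $\alpha$ in $U$ such that
$$\frac{d^+}{ds}\,\frac12|\alpha(s)y|^2\le g(\alpha(s))-g(y)+\frac L2|\alpha(s)y|^2\tag{2.1}$$
for all $s$ and all $y\in U$. Here $d^+/ds$ is the upper right derivative. The function $g$ is *$L$-admissible* if every $x\in U$ is the initial point of a $g$-curve defined on $[0,R-|px|)$.

The right side of (2.1) is continuous in $s$, so the inequality is equivalent to its integrated form.

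**Lemma 2.5.**

1. *Let $X$ be $\mathrm{CBB}(\kappa)$, and let $g$ be $1$-Lipschitz and $L$-concave on $B(p,2R)$. Then $g$ is $L$-admissible on $B(p,R)$, with $\mathrm{Lip}(g)$-Lipschitz $g$-curves.*
2. *Let $X$ be $\mathrm{CAT}(\delta)$, and let $2R<|ap|<\pi/(2\sqrt\delta)-2R$. Then $g=\mathrm{const}-d_a$ is $0$-admissible on $B(p,R)$.*

*Proof.* (1) We use the existence theorem for gradient curves, which holds in all dimensions ([12], [9], [1, Chapter 16]). It provides a $\mathrm{Lip}(g)$-Lipschitz curve $\alpha$ from any given point, defined until it leaves the domain of $g$, with right velocity $\nabla g$. The gradient satisfies $\langle\nabla g,\zeta\rangle\ge dg(\zeta)$ for every tangent vector $\zeta$.

Let $y\in U$ and $\ell=|\alpha(s)y|>0$; the case $\ell=0$ is immediate. A geodesic from $\alpha(s)$ to $y$ stays in $B(p,2R)$. If $\zeta$ is its initial direction, the first variation inequality and $L$-concavity give
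$$\frac{d^+}{ds}|\alpha(s)y|\le-\langle\nabla g,\zeta\rangle\le-dg(\zeta)\le\frac{g(\alpha(s))-g(y)}{\ell}+\frac{L\ell}2.$$
Multiplying by $\ell$ proves (2.1).

(2) Let $\alpha$ run with unit speed towards $a$. By the first variation formula, both $\frac{d^+}{ds}|\alpha(s)y|$ and $-dg(\zeta)$ equal $-\cos\angle_{\alpha(s)}(a,y)$. Since $g$ is concave on $B(p,2R)$, we conclude as before. ∎

The next lemma is standard; compare [2, Chapter 4].

**Lemma 2.6.** *Let $g,\tilde g$ be $L$-admissible, let $\alpha$ be a $g$-curve, and let $\tilde\alpha$ be a $\tilde g$-curve. Then*
$$\frac{d^+}{ds}\,\frac12|\alpha\tilde\alpha|^2\le g(\alpha)-g(\tilde\alpha)+\tilde g(\tilde\alpha)-\tilde g(\alpha)+L|\alpha\tilde\alpha|^2.$$
*In particular, $g$-curves are unique and depend continuously on their initial points.*

*Proof.* Split the increment over $[s,s']$ by moving one curve at a time. Apply the integrated form of (2.1) to $\alpha$ with $y=\tilde\alpha(s')$, and to $\tilde\alpha$ with $y=\alpha(s)$. Divide by $s'-s$ and let $s'\searrow s$. For $g=\tilde g$, Gronwall's inequality gives $|\alpha(s)\tilde\alpha(s)|\le e^{Ls}|\alpha(0)\tilde\alpha(0)|$. ∎

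## 3. Coupled trajectories

In this section we fix the following data:

- $L$-admissible functions $g_0,\dots,g_m$ on $U=B(p,R)$;
- vectors $e_0,\dots,e_m\in\mathbb R^m$ of length at most $1$;
- a constant $\mu\in(0,1]$.

For $(x,\theta)\in U\times\mathbb R^m$ and $s\ge0$, set
$$u_i(x,\theta)=g_i(x)-\langle e_i,\theta\rangle,\qquad W=\min_iu_i,\qquad b(s)=\mu^{-1}e^{2Ls}.$$
Derivatives of Lipschitz functions are understood almost everywhere.

### 3.1. Definition and existence

**Definition 3.1 (Trajectory).** Let $\eta>0$. An *$\eta$-trajectory of duration $T$ from $x$ to $\tau$* consists of continuous curves $z:[0,T]\to U$ and $\theta:[0,T]\to\mathbb R^m$ with
$$z(0)=x,\qquad\theta(T)=\tau,$$
together with a step function $k:[0,T]\to\{0,\dots,m\}$. We require that, on each interval where $k$ is constant, $z$ is a $g_k$-curve and
$$\theta'=e_k/b,\qquad u_k(z,\theta)\le W(z,\theta)+\eta.\tag{3.1}$$

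The curve $z$ is $1$-Lipschitz and $\theta$ is $\mu$-Lipschitz. We write $u_i(s)$ and $W(s)$ for the values along a trajectory. These are $2$-Lipschitz functions of $s$.

**Lemma 3.2.** *Let $x\in U$, $\tau\in\mathbb R^m$, $0\le T<R-|px|$ and $\eta>0$. Then there is an $\eta$-trajectory of duration $T$ from $x$ to $\tau$.*

*Proof.* We may assume $T>0$. Define continuous weights on $U\times\mathbb R^m$ by
$$w_i=\frac{(\eta/2-u_i+W)_+}{\sum_j(\eta/2-u_j+W)_+}.$$
They sum to $1$, and $w_i>0$ only where $u_i<W+\eta/2$. Divide $[0,T]$ into equal intervals of length $h\le\eta/8$.

Given $\theta_0\in\mathbb R^m$, start at $(x,\theta_0)$. On each interval, evaluate the weights at its initial point. Then use the indices $k=0,\dots,m$ in this order, each for time $hw_k$, moving $z$ along the $g_k$-curve and $\theta$ with velocity $e_k/b$. The construction continues up to time $T$ because $T<R-|px|$. Since $u_k-W$ is $4$-Lipschitz in time, (3.1) holds.

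By Lemma 2.6, the displacement $V(\theta_0)=\theta(T)-\theta_0$ depends continuously on $\theta_0$. Also $|V|\le T$. By Brouwer's theorem, the map $\theta_0\mapsto\tau-V(\theta_0)$ has a fixed point in the closed ball of radius $T$ about $\tau$. The corresponding trajectory has $\theta(T)=\tau$. ∎

### 3.2. Lipschitz dependence of endpoints

**Lemma 3.3.** *Let $(z,\theta)$ be an $\eta$-trajectory from $x$ to $\tau$, and let $(\tilde z,\tilde\theta)$ be an $\tilde\eta$-trajectory from $\tilde x$ to $\tilde\tau$, both of duration $T$. Then*
$$|z(T)\tilde z(T)|^2\le e^{2LT}\Big(|x\tilde x|^2+\mu^{-1}|\tau-\tilde\tau|^2+2(\eta+\tilde\eta)T\Big).$$

*Proof.* Let $k,l$ be the indices of the two trajectories, and put $d=|z\tilde z|$ and $\Delta=\theta-\tilde\theta$. The inequality in (3.1) gives
$$g_k(z)-g_l(z)\le\langle e_k-e_l,\theta\rangle+\eta,\qquad g_l(\tilde z)-g_k(\tilde z)\le\langle e_l-e_k,\tilde\theta\rangle+\tilde\eta.$$
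Adding these and using Lemma 2.6, we obtain
$$\tfrac12(d^2)'\le\langle e_k-e_l,\Delta\rangle+\eta+\tilde\eta+Ld^2.\tag{3.2}$$
On the other hand, $\Delta'=\mu e^{-2Ls}(e_k-e_l)$. Therefore
$$\big(e^{-2Ls}d^2-\mu^{-1}|\Delta|^2\big)'\le2(\eta+\tilde\eta).$$
Integrate over $[0,T]$ and discard the non-positive term $-\mu^{-1}|\Delta(0)|^2$ on the right. ∎

**Proposition 3.4 (Endpoint map).** *Fix $x,\tau,T$ as in Lemma 3.2. As $\eta\to0$, the endpoints $z(T)$ of all $\eta$-trajectories of duration $T$ from $x$ to $\tau$ converge to a single point $Z(x,\tau,T)\in U$. We have $Z(x,\tau,0)=x$, and for $\tilde T\le T$,*
$$|Z(x,\tau,T)\,Z(\tilde x,\tilde\tau,\tilde T)|\le e^{LT}\big(|x\tilde x|+\mu^{-1/2}|\tau-\tilde\tau|\big)+(1+e^{LT})(T-\tilde T).\tag{3.3}$$

*Proof.* Lemma 3.3 and completeness give the limit. It lies within distance $T$ of $x$, hence in $U$.

For (3.3), restrict a trajectory of duration $T$ to $[0,\tilde T]$. The restriction is a trajectory from $x$ to $\theta(\tilde T)$, and
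$$|\theta(\tilde T)-\tau|\le\mu(T-\tilde T),\qquad|z(\tilde T)z(T)|\le T-\tilde T.$$
Apply Lemma 3.3 on $[0,\tilde T]$ and let the errors tend to zero. ∎

### 3.3. Energy estimates

In this subsection $(z,\theta)$ is an $\eta$-trajectory of duration $T$.

**Lemma 3.5.** *For every $(y,\varphi)\in U\times\mathbb R^m$,*
$$\tfrac12\big(|zy|^2-b\,|\theta-\varphi|^2\big)'\le W(s)+\eta-W(y,\varphi)+\tfrac L2|zy|^2.\tag{3.4}$$

*Proof.* Since $b'\ge0$, we have $\frac12(b|\theta-\varphi|^2)'\ge\langle e_k,\theta-\varphi\rangle$. Subtracting this from (2.1) bounds the left side of (3.4) by
$$u_k(z,\theta)-u_k(y,\varphi)+\tfrac L2|zy|^2.$$
Now use (3.1) and $u_k\ge W$. ∎

For $0<h<T$ with $2Lh\le1$, we define a discrete energy on $[0,T-h]$ by
$$E_h(s)=\frac{|z(s)z(s+h)|^2-b(s+h)\,|\theta(s+h)-\theta(s)|^2}{h^2}.$$
The next lemma says that it is almost non-increasing and is controlled by the growth of $W$.

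**Lemma 3.6.**

1. $E_h\ge-\mu e^{2Lh}$.
2. $E_h'\le4\eta/h^2+10L$.
3. *If $0\le s_1$ and $s_1+h\le s_2\le T$, then*
$$\int_{s_1}^{s_2-h}E_h(s)\,ds\le W(s_2)-W(s_1)+4h+T\Big(\frac{2\eta}h+Lh\Big).$$

*Proof.* Put $d=|z(s)z(s+h)|$ and $\Delta=\theta(s+h)-\theta(s)$. Then $d\le h$ and $|\Delta|\le h/b(s)\le h$.

(1) This follows from $b(s+h)/b(s)^2\le\mu e^{2Lh}$.

(2) Let $k=k(s+h)$ and $l=k(s)$. The derivation of (3.2) does not use the equation for $\theta'$, so it applies to a trajectory and its time shift:
$$\tfrac12(d^2)'\le\langle e_k-e_l,\Delta\rangle+2\eta+Lh^2.$$
Moreover, $b(s+h)\Delta'=e_k-e^{2Lh}e_l$ and $e^{2Lh}-1\le4Lh$. Hence
$$\tfrac12\big(b(s+h)|\Delta|^2\big)'\ge\langle e_k-e_l,\Delta\rangle-4Lh^2.$$
Subtracting gives (2).

(3) Integrate (3.4) over $[s,s+h]$ with $(y,\varphi)=(z(s),\theta(s))$. This gives
$$\frac{h^2}2E_h(s)\le\int_0^h\big(W(s+t)-W(s)\big)\,dt+h\eta+\frac{Lh^3}2.$$
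For $t\in[0,h]$, the $2$-Lipschitz property of $W$ implies
$$\int_{s_1}^{s_2-h}\big(W(s+t)-W(s)\big)\,ds=\int_{s_2-h}^{s_2-h+t}W-\int_{s_1}^{s_1+t}W\le t\big(W(s_2)-W(s_1)+4h\big).$$
Integrate the first inequality in $s$, insert the second, and divide by $h^2/2$. ∎

## 4. Lipschitz right inverses of distance maps

In this section we prove Theorem 1.6. Put $f_i=d_{a_i}$ and $c=\sin\gamma$. Choose $R>0$ and $L\ge0$ so that the points $a_0,\dots,a_m$ are $\gamma$-regular at every point of $B(p,2R)$, and all $f_i$ are $L$-concave there.

If $\xi$ is a unit-speed geodesic from $x\in U=B(p,R)$ to $a_j$, monotonicity of comparison angles gives
$$\liminf_{\rho\searrow0}\frac{f_i(\xi(\rho))-f_i(x)}\rho\ge c\qquad(i\ne j).\tag{4.1}$$

We apply Section 3 to
$$g_0=\tfrac c4f_0,\qquad g_i=g_0+\tfrac12f_i\quad(1\le i\le m).$$
These functions are $L$-admissible on $U$ by Lemma 2.5. Let $e_0=0$, and let $e_i$ be one half of the $i$-th standard basis vector. Then
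$$u_i(x,\theta)-u_0(x,\theta)=\tfrac12\big(f_i(x)-\theta_i\big).\tag{4.2}$$
Finally, put $\nu=c^2/16$ and $\mu=\nu/4$.

**Lemma 4.1.** *If $\alpha$ is a $g_k$-curve and $j\ne k$, then $(g_j\circ\alpha)'\le-\nu$.*

*Proof.* Fix $s$, let $\xi$ be a unit-speed geodesic from $\alpha(s)$ to $a_j$, and let $y=\xi(\rho)$ with $\rho$ small. We have $f_j(\alpha(\cdot))\le|\alpha(\cdot)y|+|ya_j|$, with equality at time $s$. Applying (2.1) and letting $\rho\searrow0$ gives
$$\frac{d^+}{ds}f_j(\alpha(s))\le-\liminf_{\rho\searrow0}\frac{g_k(\xi(\rho))-g_k(\alpha(s))}\rho.$$
We estimate the right side by (4.1). All derivatives below are taken along $\alpha$.

**Case 1:** $k\ge1$, $j=0$. Then $f_0'\le-(c/2-c/4)=-c/4$, so $g_0'\le-c^2/16$.

**Case 2:** $k\ge1$, $j\ge1$. Then $f_j'\le-c/2$. Since $g_0'\le0$ by Case 1, we get $g_j'\le-c/4\le-c^2/16$.

**Case 3:** $k=0$, $j\ge1$. Then $f_j'\le-c^2/4$. The curve $\alpha$ is $c/4$-Lipschitz, so $g_0'\le c^2/16$. Hence $g_j'\le c^2/16-c^2/8=-c^2/16$. ∎

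*Proof of Theorem 1.6.* Set
$$T(x,\tau)=\frac2\nu\,\|f(x)-\tau\|_\infty,\qquad\Psi(x,\tau)=Z\big(x,\tau,T(x,\tau)\big).$$
Choose $r>0$ so small that $T<R-r$ and $e^{LT}\le2$ on $B(p,r)\times B(f(p),r)$.

**Step 1: The Lipschitz bound.** We have
$$|T(x,\tau)-T(\tilde x,\tilde\tau)|\le\frac{32}{c^2}\big(|x\tilde x|+|\tau-\tilde\tau|\big),\qquad\mu^{-1/2}=\frac8c.$$
Thus (3.3) gives the Lipschitz constant $16/c+96/c^2\le112/c^2$. If $\tau=f(x)$, then $T=0$ and $\Psi(x,\tau)=x$.

**Step 2: The endpoint lies in the fiber.** Suppose that $T=T(x,\tau)>0$, and take an $\eta$-trajectory of duration $T$ from $x$ to $\tau$. Below, $o(1)$ denotes an error that tends to zero with $\eta$, uniformly in $s_1$.

Parts (1) and (3) of Lemma 3.6, with $h=\sqrt\eta$, give
$$W(T)-W(s_1)\ge-\mu(T-s_1)-o(1)\qquad(0\le s_1\le T).\tag{4.3}$$
When $T-s_1<h$, this follows instead from the Lipschitz property of $W$.

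Fix an index $j$. Let $s_1$ be the last time at which $u_j-W\le\eta$, or let $s_1=0$ if there is no such time. The index $j$ is not used after time $s_1$. Since $\langle e_j,e_k\rangle=0$ for $k\ne j$, Lemma 4.1 gives $u_j'\le-\nu$ on $[s_1,T]$. Together with (4.3), this yields
$$u_j(T)-W(T)\le u_j(s_1)-W(s_1)-(\nu-\mu)(T-s_1)+o(1).\tag{4.4}$$

If $u_j(s_1)-W(s_1)\le\eta$, the right side is at most $o(1)$. Otherwise $s_1=0$, and (4.2) gives
$$u_j(0)-W(0)\le\|f(x)-\theta(0)\|_\infty\le\frac{\nu T}2+\mu T=(\nu-\mu)T.$$
Again the right side of (4.4) is at most $o(1)$.

Letting $\eta\to0$, we see that all $u_j$ agree at $(\Psi(x,\tau),\tau)$. By (4.2), this means $f(\Psi(x,\tau))=\tau$. ∎

## 5. Almost isometric Euclidean balls

From now on, $e_0,\dots,e_m\in\mathbb R^m$ are the unit vectors pointing to the vertices of a regular simplex centered at $0$. Thus $\langle e_i,e_j\rangle=-1/m$ for $i\ne j$, and for all $w\in\mathbb R^m$,
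$$\sum_ie_i=0,\qquad\sum_i\langle e_i,w\rangle e_i=\frac{m+1}m\,w,\qquad\max_i\langle e_i,w\rangle\ge\frac{|w|}m.\tag{5.1}$$

### 5.1. Almost linear frames

The following definition lets us treat both curvature bounds together.

**Definition 5.1 (Frame).** Let $R>1$ and $0<\omega<1/2$. An *$(R,\omega)$-frame* at $p$ consists of $\omega$-admissible functions $g_0,\dots,g_m$ on $U=B(p,R)$ with $g_i(p)=0$, and a map $\iota:\mathbb B^m(R-1)\to U$, such that:

1. $\frac1{m+1}\sum_ig_i\le\omega$ on $U$;
2. $|p\,\iota(w)|\le|w|+\omega$ and $|g_i(\iota(w))-\langle e_i,w\rangle|\le\omega$ for all $w$ and $i$.

**Lemma 5.2.** *Given $m,R,\omega$, the following holds for all sufficiently small $\delta>0$. Let $X$ be $\mathrm{CBB}(-\delta)$ or $\mathrm{CAT}(\delta)$, and let $\iota:\mathbb B^m(1/\delta)\to X$ be $\delta$-isometric. Then there are $1$-Lipschitz functions $g_i:X\to\mathbb R$ which, together with $\iota$, restrict to an $(R,\omega)$-frame at $p=\iota(0)$.*

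*Proof.* Fix $D\ge\max\{8R,\,3/\omega,\,R^2/\omega\}$, and define
$$\begin{aligned}a_i&=\iota(-De_i),&g_i&=d_{a_i}-|a_ip|&&\text{in the CBB case},\\a_i&=\iota(De_i),&g_i&=|a_ip|-d_{a_i}&&\text{in the CAT case}.\end{aligned}$$
For small $\delta$, these functions are $\omega$-admissible on $U$ by Lemma 2.5. Indeed, in the CBB case $d_{a_i}>D/2$ on $B(p,2R)$, and $2/D+\sqrt\delta\le\omega$.

We use the identity
$$t-D=\frac{(t^2-D^2)-(t-D)^2}{2D}.\tag{5.2}$$
Taking $t=|w\pm De_i|$ shows that
$$|g_i(\iota(w))-\langle e_i,w\rangle|\le\frac{R^2}{2D}+2\delta\qquad(|w|\le R-1).$$
Condition (2) follows for $\delta\le\omega/4$.

Suppose that condition (1) fails at points $x_n\in X_n$ along a sequence $\delta_n\to0$. We may assume that all $X_n$ are of the same type. In an ultralimit $Y$, the maps $\iota_n$ converge to an isometric embedding $F:\mathbb R^m\to Y$, and the points $x_n$ converge to a point $x$ with $|xF(0)|\le R$.

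By Lemma 2.1, the function $q(w)=|xF(w)|^2-|w|^2$ is convex on $\mathbb R^m$, and it is affine in the CBB case. Let $t_i$ be the limit of $|x_na_i|$. Then $|t_i-D|\le R$, and $t_i^2-D^2=q(\mp De_i)$, with the upper sign in the CBB case. Since $\sum e_i=0$, identity (5.2) gives
$$\begin{aligned}\frac1{m+1}\sum_i(t_i-D)&\le\frac{q(0)}{2D}\le\frac{R^2}{2D}&&\text{in the CBB case},\\\frac1{m+1}\sum_i(D-t_i)&\le\frac{R^2-q(0)}{2D}\le\frac{R^2}{2D}&&\text{in the CAT case}.\end{aligned}$$
The left sides are the limits of the averages of $g_i(x_n)$, so they are at least $\omega$. This contradicts $R^2/(2D)\le\omega/2$. ∎

### 5.2. Sections of a frame

**Proposition 5.3.** *Given $m$, $r\ge1$ and $0<\beta\le1/2$, there are $R>r+1$ and $\omega>0$ with the following property. For every $(R,\omega)$-frame at $p$ there is a $(1+\beta)$-Lipschitz map $\sigma:\mathbb B^m(r)\to U$ such that:*

1. *for each $\tau$, the number $g_i(\sigma(\tau))-\langle e_i,\tau\rangle$ is independent of $i$;*
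2. *$|\sigma(0)p|\le\beta$, and for $|\tau|\le1$,*
$$|\sigma(\tau)\iota(\tau)|^2\le2\big(|\tau|^2-|\sigma(\tau)p|^2+4\beta\big)^{1/2}+\beta.$$

*Proof.* Choose $\mu\in(0,1)$ with $\mu^{-1/2}<1+\beta$, and set
$$c=\frac{1-\mu}{m^2},\qquad T=\frac{6r}c,\qquad\rho=\frac{16(T+1)}c,\qquad R=\rho+1.$$
The number $\omega$ will be chosen small in terms of these constants. The letter $C$ denotes constants depending only on $m,r,\beta$.

Apply Section 3 with $L=\omega$, and define $\sigma(\tau)=Z(p,\tau,T)$. For small $\omega$ we have $b(T)\le(1+\beta)^2$, so $\sigma$ is $(1+\beta)$-Lipschitz by (3.3). By condition (1) of Definition 5.1 and $\sum e_i=0$, we have $W\le\omega$ on $U\times\mathbb R^m$.

Fix $\tau\in\mathbb B^m(r)$. We consider $\eta$-trajectories of duration $T$ from $p$ to $\tau$, with $\eta\le\omega$, and write $\theta_0=\theta(0)$.

**Step 1: Position of the trajectory.** We integrate (3.4) over $[0,T]$ for two choices of $(y,\varphi)$. For the choice $(p,0)$, where $W=0$, we get
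$$|z(T)p|^2+|\theta_0|^2\le(1+\beta)^2|\tau|^2+C\omega.\tag{5.3}$$
For the choice $(\iota(\tau),\tau)$, where $W\ge-\omega$, we get
$$|z(T)\iota(\tau)|^2\le|\tau|^2-|\theta_0-\tau|^2+C\omega\le2|\theta_0||\tau|+C\omega.\tag{5.4}$$
Take $C\omega\le\beta^2$. Inserting (5.3) into (5.4) and letting $\eta\to0$ proves assertion (2). Inequality (5.3) also gives $|\theta_0|\le2r$, and hence
$$W(T)-W(0)\le\omega+2r.\tag{5.5}$$

**Step 2: A missing index forces positive energy.** Suppose that assertion (1) fails at $\tau$, so that
$$u_j(\sigma(\tau),\tau)>W(\sigma(\tau),\tau)$$
for some $j$. Fix $h\in(0,\min\{1,T\})$ so that $8h$ is less than this difference and $4\omega h\le1$. Since $u_j-W$ is $4$-Lipschitz in time, the index $j$ is not used on $[T-h,T]$ when $\eta$ is small enough. The vector
$$v=\frac1h\int_{T-h}^Te_{k(s)}\,ds$$
therefore satisfies $\langle v,e_j\rangle=-1/m$. In particular, $1/m\le|v|\le1$.

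Let $y=\iota(\rho v/|v|)$. Along the trajectory,
$$g_k(z)\le|pz|\le T,\qquad g_k(y)\ge\rho\langle e_k,v\rangle/|v|-\omega.$$
Integrating (2.1) over $[T-h,T]$, and taking $\omega+2\omega R^2\le1$, we obtain
$$\tfrac12|z(T)y|^2-\tfrac12|z(T-h)y|^2\le h\big(T+1-\rho|v|\big).$$
Both distances on the left are at most $\rho+T+1$. Thus the left side is at least $-(\rho+T+1)\,|z(T-h)z(T)|$, and
$$\frac{|z(T-h)z(T)|}h\ge\frac{\rho|v|-(T+1)}{\rho+T+1}\ge|v|-\frac{2(T+1)}\rho=|v|-\frac c8>0.$$

On $[T-h,T]$ we have $1\le b(T)/b(s)\le1+4\omega h$. Consequently,
$$b(T)\,|\theta(T)-\theta(T-h)|^2\le\mu h^2\big(|v|+4\omega h\big)^2\le h^2\big(\mu|v|^2+12\omega h\big).$$
Combining the last two estimates gives
$$E_h(T-h)\ge(1-\mu)|v|^2-\frac c4-12\omega h\ge\frac{3c}4-12\omega h.\tag{5.6}$$

**Step 3: Contradiction.** By (5.6) and Lemma 3.6(2),
$$E_h(s)\ge\frac{3c}4-12\omega h-T\Big(\frac{4\eta}{h^2}+10\omega\Big)\qquad(0\le s\le T-h).$$
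Insert this into Lemma 3.6(3) with $s_1=0$ and $s_2=T$, and use (5.5). Letting first $\eta\to0$ and then $h\to0$, we find
$$T\Big(\frac{3c}4-10\omega T\Big)\le\omega+2r.$$
Since $cT=6r$, this says that $5r/2\le\omega(1+10T^2)$. That is false for small $\omega$, which proves assertion (1). ∎

### 5.3. The lower Lipschitz bound

The functions $g_i$ will give an almost sharp lower bound for $\sigma$ in the directions $e_i$. The next lemma extends it to all directions.

**Lemma 5.4.** *For every $m$ and $\varepsilon>0$ there is $\beta_0\in(0,1)$ with the following property. Let $X$ be $\mathrm{CBB}(-\beta_0)$ or $\mathrm{CAT}(\beta_0)$, and let $\sigma:\mathbb B^m(1/\beta_0)\to X$ be $(1+\beta_0)$-Lipschitz. Suppose that*
$$|\sigma(v)\sigma(w)|\ge(1-\beta_0)|v-w|$$
*whenever $v-w$ is parallel to some $e_i$. Then $\sigma$ is $(1+\varepsilon)$-bi-Lipschitz on $\mathbb B^m(1)$.*

*Proof.* Otherwise there are counterexamples $\sigma_n$ with constants $\beta_n\to0$, into spaces $X_n$ of the same type, and points $v_n,w_n\in\mathbb B^m(1)$ such that
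$$|\sigma_n(v_n)\sigma_n(w_n)|<\frac{\lambda_n}{1+\varepsilon},\qquad\lambda_n:=|v_n-w_n|\in(0,2].$$
Consider the maps $w\mapsto\sigma_n(v_n+\lambda_nw)$ into $\lambda_n^{-1}X_n$. Their ultralimit is a $1$-Lipschitz map $F$ from $\mathbb R^m$ into a $\mathrm{CBB}(0)$ or $\mathrm{CAT}(0)$ space. It is isometric on each line parallel to some $e_i$, and $|F(0)F(w_*)|<1$ for some unit vector $w_*$.

The function $q(w)=|F(0)F(w)|^2-|w|^2$ is non-positive. By Lemma 2.1 it is convex on each line parallel to some $e_i$, and therefore constant on that line. Since the $e_i$ span $\mathbb R^m$, we get $q\equiv q(0)=0$. This contradicts $q(w_*)<0$. ∎

### 5.4. Proofs of the main results

*Proof of Theorem 1.4.* We may assume $\varepsilon<1$. Choose the constants in the following order:

- $\varepsilon'=\varepsilon^4/49$, and $\beta_0$ from Lemma 5.4 applied with $\varepsilon'$;
- $\beta=\min\{\varepsilon',\beta_0/(2m)\}$ and $r=1/\beta_0$;
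- $R$ and $\omega$ from Proposition 5.3;
- $\delta\le\beta_0$ from Lemma 5.2.

We obtain a frame at $p=\iota(0)$ and a $(1+\beta)$-Lipschitz map $\sigma:\mathbb B^m(r)\to X$ with
$$g_i(\sigma(\tau))=\langle e_i,\tau\rangle+\psi(\tau)\qquad(0\le i\le m),\tag{5.7}$$
where $\psi$ is a Lipschitz function independent of $i$.

**Step 1: Distortion.** Each $g_i\circ\sigma$ is $(1+\beta)$-Lipschitz. Hence, at almost every point, $|e_i+\nabla\psi|\le1+\beta$ for all $i$. By (5.1), we can choose $i$ so that $\langle e_i,\nabla\psi\rangle\ge|\nabla\psi|/m$. Then
$$1+\frac2m|\nabla\psi|\le(1+\beta)^2,$$
so $|\nabla\psi|\le2m\beta\le\beta_0$. Thus $\psi$ is $\beta_0$-Lipschitz.

If $v-w$ is parallel to $e_i$, equation (5.7) now gives
$$|\sigma(v)\sigma(w)|\ge|g_i(\sigma(v))-g_i(\sigma(w))|\ge(1-\beta_0)|v-w|.$$
By Lemma 5.4, $\sigma$ is $(1+\varepsilon')$-bi-Lipschitz on $\mathbb B^m(1)$.

**Step 2: Distance from $\iota$.** For $|\tau|\le1$, Step 1 and $|\sigma(0)p|\le\beta$ imply $|\sigma(\tau)p|\ge|\tau|-2\varepsilon'$. Therefore $|\tau|^2-|\sigma(\tau)p|^2\le4\varepsilon'$. Proposition 5.3(2) gives
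$$|\sigma(\tau)\iota(\tau)|^2\le2\sqrt{8\varepsilon'}+\varepsilon'\le7\sqrt{\varepsilon'}=\varepsilon^2.$$

**Step 3: The left inverse.** Define $P=\frac m{m+1}\sum_ig_ie_i$ on $X$. Equations (5.1) and (5.7) give $P\circ\sigma=\mathrm{id}$. Since $|\sum t_ie_i|^2\le\frac{m+1}m\sum t_i^2$ for real numbers $t_i$, the map $P$ is $\sqrt m$-Lipschitz. Composing $P$ with the nearest-point projection onto $\mathbb B^m(1)$ and then with $\sigma$ gives the retraction. ∎

*Proof of Theorem 1.3.* Choose $p$ such that $T_pX$ contains an isometric copy of $\mathbb R^m$. If the curvature is bounded below, Proposition 2.2 lets us choose $p$ in any given open set. If it is locally bounded above, replace $X$ by a closed $\mathrm{CAT}(\kappa)$ ball about $p$.

Let $\delta$ be given by Theorem 1.4. For small $\lambda$, the space $\lambda^{-1}X$ is $\mathrm{CBB}(-\delta)$ or $\mathrm{CAT}(\delta)$, and Lemma 2.3 provides a $\delta$-isometric map from $\mathbb B^m(1/\delta)$ into it. Theorem 1.4 and rescaling give a $(1+\varepsilon)$-bi-Lipschitz embedding $\mathbb B^m(\lambda)\to X$. Its image converges to $p$ as $\lambda\to0$. ∎

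*Proof of Corollary 1.5.* Let $Y$ be the ultralimit, and let $\delta$ be given by Theorem 1.4. By Lemma 2.3, there are $\lambda>0$ with $\lambda^2|\kappa|\le\delta$ and a $\delta/2$-isometric map $\mathbb B^m(1/\delta)\to\lambda^{-1}Y$ with finite image. Representing these finitely many points by sequences, we obtain $\delta$-isometric maps into $\lambda^{-1}X_n$ for almost all $n$. Theorem 1.4 proves the first assertion.

For the second, take $X_n=R_n^{-1}X$ with $R_n\to\infty$. We obtain balls of radius $\lambda R_n$ in $X$ for infinitely many $n$, and we restrict them to any prescribed radius. ∎

**Remark 5.5.** The radius in Theorem 1.3 depends on $m$, and our construction does not make the balls of different dimensions nested. We do not know whether every infinite-dimensional space with curvature bounded below contains a bi-Lipschitz copy of a Hilbert cube $\prod_i[0,r_i]\subset\ell_2$ for some positive numbers $r_i$.

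## References

[1] S. Alexander, V. Kapovitch and A. Petrunin, *Alexandrov Geometry: Foundations*, Graduate Studies in Mathematics 236, American Mathematical Society, 2024; arXiv:1903.08539.

[2] L. Ambrosio, N. Gigli and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[3] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[4] Yu. Burago, M. Gromov and G. Perelman, A. D. Alexandrov spaces with curvature bounded below, *Russian Math. Surveys* 47 (1992), no. 2, 1–58.

[5] V. Kapovitch, N. Lebedeva and A. Petrunin, *Lectures on Alexandrov spaces with curvature bounded below*, arXiv:2607.12842, 2026.

[6] V. Kapovitch, A. Petrunin and W. Tuschmann, Nilpotency, almost nonnegative curvature, and the gradient flow on Alexandrov spaces, *Ann. of Math.* 171 (2010), 343–373.

[7] B. Kleiner, The local structure of length spaces with curvature bounded above, *Math. Z.* 231 (1999), 409–456.

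[8] N. Lebedeva, Compactness and bi-Lipschitz stability of Alexandrov spaces, arXiv:2612.29362, 2026.

[9] A. Lytchak, Open map theorem for metric spaces, *St. Petersburg Math. J.* 17 (2006), 477–491.

[10] A. Lytchak and A. Petrunin, Short retractions of CAT(1) spaces, *Proc. Amer. Math. Soc.* 149 (2021), 1247–1257.

[11] S. Peng and Z. Wu, Fully coupled forward-backward stochastic differential equations and applications to optimal control, *SIAM J. Control Optim.* 37 (1999), 825–843.

[12] G. Perelman and A. Petrunin, Quasigeodesics and gradient curves in Alexandrov spaces, preprint, 1994.

[13] C. Plaut, Spaces of Wald–Berestovskii curvature bounded below, *J. Geom. Anal.* 6 (1996), 113–134.

[14] S. Xu, Homotopy lifting property of an $e^\epsilon$-Lipschitz and co-Lipschitz map, arXiv:1211.5919.

[15] S. Xu and X. Yao, Margulis lemma and Hurewicz fibration theorem on Alexandrov spaces, arXiv:1902.10973.
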